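# Monotonicity of the Karcher mean beyond Hadamard spaces, and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson and Lim proved that the least squares mean of an ordered Hadamard space is monotone whenever the midpoint is. We give a purely metric form of the Karcher equation and extend their theorem to three classes of spaces with convex geodesics: proper spaces, uniformly smooth spaces, and Banach–Finsler manifolds. In the last two classes the solution is unique and obeys Sturm's strong law. An example shows that uniqueness can fail in the first. As an application, every unital JB-algebra carries a monotone, jointly concave Karcher mean. For matrices and operators we also determine exactly where the monotonicity inequality is an equality.

## 1. Introduction

### 1.1. Known results

The least squares mean of points $a_i$ with weights $w_i$ is the minimizer of $z\mapsto\sum w_i\,d(z,a_i)^2$. Lawson and Lim [LL11] considered a Hadamard (complete CAT(0)) space with a closed partial order for which the midpoint map is monotone. Using Sturm's strong law [St], they proved that the least squares mean is then monotone too. Other proofs for positive definite matrices appear in [BK, LP12].

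The strongest subsequent results that we know concern two separate settings.

* **Hadamard spaces.** Monotonicity extends from tuples to integrable probability measures; see Hiai–Lim [HL] for matrices and Lawson [La16] for the general extension method.
* **Operator cones.** In infinite dimensions the cone of positive operators has only the Thompson metric, and the mean is defined by the *Karcher equation* $\sum w_i\log(X^{-1/2}A_iX^{-1/2})=0$. Existence, uniqueness and monotonicity are due to Lawson–Lim [LL14] for tuples, to Lim–Pálfia [LP17] for integrable measures, and to Lawson [La19] in unital C\*-algebras. The strong law is in [LP19]. Other means on the same cone are treated in [Pa, LeP].

More general spaces carry contractive barycenters obtained by symmetrization [EH, Na]. That is a different construction. For matrices, its $n$-point version is the Ando–Li–Mathias mean rather than the least squares mean.

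Our main theorem contains both settings above. It assumes neither the CAT(0) inequality nor any algebraic structure.

### 1.2. Setting

A *convex space* is a complete metric space $(M,d)$ with operations $x\#_ty$, $0\le t\le1$, such that:

* **(G1)** $x\#_0y=x$, $x\#_1y=y$, and $d(x\#_sy,x\#_ty)=|s-t|\,d(x,y)$.
* **(G2)** $(x\#_ry)\#_t(x\#_sy)=x\#_{(1-t)r+ts}\,y$.
* **(G3)** $d(x\#_ty,x'\#_ty')\le(1-t)\,d(x,x')+t\,d(y,y')$.

This is a consistent, reversible, convex geodesic bicombing [DL]. The uniquely geodesic convex spaces are the complete Busemann spaces. By (G2) and (G3), $t\mapsto d(x\#_ty,x'\#_ty')$ is convex.

A subset of $M^k$ is *convex* if it is stable under the coordinatewise operations $\#_t$. For a closed set, stability under $\#=\#_{1/2}$ suffices. A *Loewner–Heinz order* is a closed partial order such that $x\le x'$ and $y\le y'$ imply $x\#y\le x'\#y'$. Its graph is a closed convex subset of $M^2$.

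Random points are always separably valued and integrable, meaning $\mathbb E\,d(A,y)<\infty$. A random point is *simple* if it takes finitely many values. This is the case of a weighted tuple.

Outside Hadamard spaces the literal minimizer is not monotone. Take $\mathbb R^2$ with the $\ell^4$ norm and the coordinatewise order. The minimizer for $(1,0),(0,1),(-1,-1)$ is $(c,c)$ with $c>0$, because the sum of squares has derivative $2\sqrt2-4$ along the diagonal at $0$. The larger triple $(1,1),(0,1),(-1,1)$ has minimizer $(0,1)$. So, as for operators, we generalize the first-order equation instead.

**Definition.** A point $z$ is a *Karcher point* of $A$ if
$$\mathbb E\,d(z\#_tA,\,y)\ \ge\ d(z,y)\qquad\text{for all }y\in M,\ t\in[0,1].\tag{K}$$

Thus a step from $z$ towards $A$ approaches no point on average. The case $t=1$ defines Doss's expectation [Do]. By convexity and dominated convergence, (K) is equivalent to
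$$\mathbb E\,\partial_t\big|_{0^+}d(z\#_tA,y)\ge0\qquad\text{for all }y\in M.\tag{K′}$$

We consider three hypotheses.

**(P)** $M$ is *proper*: closed balls are compact.

**(S)** $M$ is *uniformly smooth*: for each bounded set $Q$ and each $\varepsilon>0$, for all sufficiently small $h>0$,
$$d(x',y)^2+d(x,y')^2\le d(x,y)^2+d(x',y')^2+\varepsilon h$$
whenever $x,x',y,y'\in Q$ and $d(x,x'),d(y,y')\le h$.

**(F)** $M$ is a *Banach–Finsler manifold*: it is a smooth Banach manifold in its metric topology, the map $(x,y,t)\mapsto x\#_ty$ is $C^2$, and each $T_zM$ has a compatible norm such that
$$d(\gamma(t),\eta(t))=t\,\|\gamma'(0)-\eta'(0)\|_z+o(t)\qquad(t\downarrow0)$$
for all $C^1$ curves $\gamma,\eta$ starting at $z$. The norms need not be smooth or strictly convex. We write $\log_za=\partial_t|_0\,(z\#_ta)$.

### 1.3. New results

**Theorem 1.** *Let $M$ be a convex space satisfying at least one of* (P), (S), (F). *One can assign to every random point $A$ a Karcher point $\Lambda(A)$, depending only on its law, with the following properties.*

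**(a)** *For every Loewner–Heinz order, $A\le B$ a.s. implies $\Lambda(A)\le\Lambda(B)$. More generally, if $(A^1,\dots,A^k)$ lies a.s. in a closed convex set $C\subset M^k$, then $(\Lambda(A^1),\dots,\Lambda(A^k))\in C$.*

**(b)** $d(\Lambda(A),\Lambda(B))\le\mathbb E\,d(A,B)$.

*Under* (S) *or* (F) *the following also hold.*

**(c)** *$\Lambda(A)$ is the only Karcher point of $A$. In a Hadamard space it is the least squares mean. Under* (F) *it is the unique solution $z$ of $\mathbb E\log_zA=0$.*

**(d)** *For independent copies $A_1,A_2,\dots$ of $A$, the inductive means $S_1=A_1$, $S_n=S_{n-1}\#_{1/n}A_n$ converge a.s. to $\Lambda(A)$.*

To compare this with [LL11], consider Enflo's roundness inequality
$$d(x_1,x_3)^p+d(x_2,x_4)^p\le d(x_1,x_2)^p+d(x_2,x_3)^p+d(x_3,x_4)^p+d(x_4,x_1)^p.\tag{R}$$
Every metric space satisfies it with $p=1$. A geodesic space satisfies it with $p=2$ exactly when it is CAT(0) [BN]. We show that (R) with any $p>1$ implies (S). So the Lawson–Lim theorem is the case $p=2$, and all of Theorem 1 holds for every $p>1$. Theorem 3 shows that uniqueness fails at $p=1$.

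Hypothesis (F) covers operator cones and also their nonassociative counterparts.

**Theorem 2.** *Let $\Omega$ be the open positive cone of a unital JB-algebra, with quadratic representation $U$ and the Thompson metric. For every random point $A$, the equation*
$$\mathbb E\log(U_{z^{-1/2}}A)=0$$
*has a unique solution $z=\Lambda(A)\in\Omega$. It satisfies* (a)–(d), *so it is monotone for the cone order. It is also jointly concave:*
$$(1-s)\Lambda(A)+s\Lambda(B)\le\Lambda((1-s)A+sB),\qquad 0\le s\le1.$$

Joint concavity was left open at the end of [LL11], even for two points of a finite-dimensional symmetric cone.

**Theorem 3.** *There are a proper Busemann space with a Loewner–Heinz order, and a random point with five values, having two Karcher points $z<z'$. So under* (P) *alone, monotonicity does not hold for arbitrary choices of Karcher points.*

Finally, in the original setting we strengthen the conclusion.

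**Theorem 4.** *Let $A_i\le B_i$, $1\le i\le n$, be positive invertible operators on a complex Hilbert space. Let $X\le Y$ be their Karcher means for weights $w_i>0$. Put $\Delta=\sum_i(B_i-A_i)$, and let $\mathcal W$ be the group generated by the operators $A_i^{-1}A_j$. Then*
$$\ker(Y-X)=\bigcap_{W\in\mathcal W}\ker(\Delta W).$$
*Moreover, $Y-X$ is invertible if and only if $\sum_{W\in\mathcal F}W^*\Delta W$ is invertible for some finite $\mathcal F\subset\mathcal W$.*

In particular, the kernel does not depend on the weights. If the matrices $A_i^{-1}A_j$ have no nontrivial common invariant subspace, then even a rank-one increase of a single $A_i$ makes $Y-X$ positive definite.

To our knowledge these theorems are new, apart from the special cases recalled in §1.1 and the monotonicity on finite-dimensional symmetric cones proved in [LL11]. We do not decide whether Karcher points exist in every convex space.

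## 2. A stationary random walk

We replace Sturm's decreasing steps by a constant step and use backward iteration, as in [DF].

Let $A$ be simple. Let $Q$ be a closed ball containing its values, with diameter at most $D>0$. For $0<t\le1$ put $T_ax=x\#_ta$. This map is a $(1-t)$-contraction, and it preserves $Q$ if $a\in Q$. Hence for independent copies $A_k$ of $A$, the limit
$$Z_t=\lim_{n\to\infty}T_{A_1}T_{A_2}\cdots T_{A_n}x_0\in Q$$
exists and does not depend on $x_0$. Regarded as a function of the sequence, it satisfies
$$d\big(Z_t(a_1,a_2,\dots),Z_t(b_1,b_2,\dots)\big)\le\sum_{k\ge1}t(1-t)^{k-1}d(a_k,b_k)\tag{1}$$
by (G3).

If $A$ is independent of $Z_t$, then $Z_t\#_tA$ has the same law as $Z_t$. Let $f=d(\cdot,y)$ or $f=d(\cdot,y)^2$. For $t\le\delta\le1$, convexity gives
$$f(x\#_ta)-f(x)\le\tfrac t\delta\big(f(x\#_\delta a)-f(x)\big).$$
Therefore
$$\mathbb E f(Z_t\#_\delta A)\ge\mathbb Ef(Z_t)\qquad(t\le\delta\le1).\tag{2}$$

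Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

**Lemma 5.** *Suppose that for every simple $A$ there is a point $\Lambda(A)$ with $\lim_{j\to\mathcal U}\mathbb E\,d(Z_{1/j},\Lambda(A))=0$. Then $\Lambda$ extends to all random points so that* (K), (a) *and* (b) *hold.*

*Proof.* First consider simple random points. The point $z=\Lambda(A)$ is determined by the law of $A$. By (2) and (G3), for $t\le\delta$,
$$\mathbb E\,d(z\#_\delta A,y)\ge d(z,y)-2\,\mathbb E\,d(Z_t,z).$$
Passing to the limit proves (K).

For (b), drive two walks by independent copies of the pair $(A,B)$ and take expectations in (1).

For (a), drive $k$ walks by independent copies of $(A^1,\dots,A^k)$, starting from a point of $C$. Then $(Z_t^1,\dots,Z_t^k)\in C$ a.s. In the sum metric, the distance from $(\Lambda(A^i))_i$ to $C$ is therefore at most $\sum_i\mathbb E\,d(Z^i_t,\Lambda(A^i))$. Hence that distance is zero.

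A general $A$ can be approximated by simple Borel functions $A^{(n)}$ of $A$, with $\mathbb E\,d(A,A^{(n)})\to0$. By (b) and completeness, $\Lambda(A)=\lim\Lambda(A^{(n)})$ exists and is independent of the approximation. It depends only on the law of $A$, and (b) persists. By (G3), (K) passes to the limit. So does (a), since a random point of $C$ can be approximated by simple random points of $C$. ∎

It remains to show, under each hypothesis, that $Z_t$ collapses to a point.

## 3. Proper spaces

Assume (P), and let $A$ be simple. Since $Q$ is compact, the laws of $Z_{1/j}$ converge weakly along $\mathcal U$ to a probability measure $\lambda$ on $Q$.

Fix $y$ and reveal $A_1,A_2,\dots$ one at a time. By (1), the $k$-th martingale difference of $d(Z_t,y)$ is bounded by $t(1-t)^{k-1}D$. Hence
$$\operatorname{Var}d(Z_t,y)\le D^2\sum_{k\ge1}t^2(1-t)^{2k-2}\le tD^2.$$
So $d(\cdot,y)$ has variance zero under $\lambda$, and it is constant on the support of $\lambda$. Taking $y$ in that support shows that $\lambda=\delta_y$. Lemma 5 now proves Theorem 1 under (P).

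## 4. Uniformly smooth spaces

**Lemma 6.** *If* (R) *holds for some $p>1$, then* (S) *holds. In particular, Hadamard spaces satisfy* (S).

*Proof.* Put $\rho=d(x,y)$ and write
$$d(x',y)=\rho+\alpha,\qquad d(x,y')=\rho+\beta,\qquad d(x',y')=\rho+\gamma.$$
Then $|\alpha|,|\beta|\le h$ and $|\gamma|\le2h$. The excess to be estimated in (S) is at most $2\rho(\alpha+\beta-\gamma)+2h^2$.

If $\rho\le\varepsilon/16$, this is at most $\varepsilon h/2+2h^2$. Otherwise, apply (R) to $(x,x',y',y)$ and use Taylor's formula:
$$p\rho^{p-1}(\alpha+\beta-\gamma)\le2h^p+O(h^2),$$
uniformly for $\varepsilon/16\le\rho\le\operatorname{diam}Q$. In both cases the excess is at most $\varepsilon h$ for small $h$. ∎

Assume (S), and let $Q$ be a ball of diameter at most $D$. For $x,y,a\in Q$, take $x'=x\#_\delta a$, $y'=y\#_\delta a$ and $h=\delta D$. By (G3), $d(x',y')^2\le(1-\delta)d(x,y)^2$. Hence, given $\varepsilon>0$, all sufficiently small $\delta$ satisfy
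$$\big[d(x\#_\delta a,y)^2-d(x,y)^2\big]+\big[d(x,y\#_\delta a)^2-d(x,y)^2\big]\le\delta\big(\varepsilon D-d(x,y)^2\big).\tag{3}$$

**Existence.** Let $A$ be simple and let $s,t\le\delta$. Substitute independent random points $Z_t,Z'_s,A$ for $x,y,a$ in (3), where $Z'_s$ has the law of $Z_s$. By (2), both brackets have nonnegative expectation. Thus $\mathbb E\,d(Z_t,Z'_s)^2\le\varepsilon D$, and so
$$\mathbb E\,d(Z_t,Z'_s)\to0\qquad(s,t\to0).$$
By Fubini's theorem there are points $y_t$ with $\mathbb E\,d(Z_t,y_t)\le\mathbb E\,d(Z_t,Z'_t)$. The triangle inequality shows that $(y_t)$ is Cauchy as $t\to0$. Its limit $\Lambda(A)$ satisfies
$$\lim_{t\to0}\mathbb E\,d(Z_t,\Lambda(A))=0.\tag{4}$$
Lemma 5 gives (K), (a) and (b).

**Uniqueness.** Suppose that $x\ne y$ are Karcher points of an arbitrary random point $A$. Fix $a\in M$ and a ball containing $x,y,a$. Divide (3) by $\delta$, let $\delta\to0$, and then let $\varepsilon\to0$. This gives
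$$\partial_t\big|_{0^+}d(x\#_ta,y)+\partial_t\big|_{0^+}d(y\#_ta,x)\le-\tfrac12d(x,y).$$
Putting $a=A$ and taking expectations contradicts (K′).

**Hadamard spaces.** Let $b$ be the least squares mean. It minimizes $\mathbb E[d(\cdot,A)^2-d(o,A)^2]$, where $o$ is any base point [St, Proposition 4.3]. The first variation formula [BH, Corollary II.3.6] gives
$$\partial_t\big|_{0^+}d(b\#_ta,y)^2=-2\,d(b,a)\,d(b,y)\cos\angle_b(a,y)=\partial_t\big|_{0^+}d(b\#_ty,a)^2.$$
For $a=A$, the right side has nonnegative expectation, by minimality and dominated convergence. This proves (K′) for $y\ne b$, and (K′) is trivial for $y=b$. Hence $b=\Lambda(A)$.

This proves (a)–(c) under (S), except for the assertion about (F), which is proved next.

## 5. Banach–Finsler manifolds

Assume (F). Differentiating (G3) at $t=0$ gives
$$\|\log_za-\log_zb\|_z\le d(a,b).\tag{5}$$
In particular, $\log_zA$ is Bochner integrable.

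We also use the following consequence of the chain rule. If finitely many maps $x\mapsto x\#_{c_ih}a_i$ are applied successively to $z$, the resulting curve in $h$ has initial velocity $\sum c_i\log_za_i$.

**Step 1: for simple $A$, the field $V(x)=\mathbb E\log_xA$ has a zero.** We use the flow of $V$, as Lim and Pálfia [LP17] did for operators.

Write $V(x)=\sum w_i\log_xa_i$. This is a $C^1$ vector field. Let $F_h$ be the composition of the maps $x\mapsto x\#_{w_ih}a_i$. Its Lipschitz constant is at most $\prod(1-w_ih)\le e^{-h}$. Along an integral curve of $V$, we have $d(x(t+h),F_hx(t))=o(h)$. For two integral curves it follows that
$$d(x(t+h),y(t+h))\le e^{-h}d(x(t),y(t))+o(h).$$
Hence the continuous function $e^td(x(t),y(t))$ is nonincreasing.

Applying this to a curve and its time shift gives $d(x(t+h),x(t))\le d(x(h),x(0))$. An integral curve on a bounded interval $[0,T)$ is therefore uniformly continuous. It converges at $T$ by completeness, and so it extends beyond $T$.

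Thus the flow $\Phi_t$ exists for all $t\ge0$, and $\Phi_1$ is a strict contraction. Its unique fixed point is fixed by every $\Phi_t$, because these maps commute. That point is a zero of $V$.

**Step 2: convergence of the walk.** Let $A$ be simple, $z\in M$ and $N\in\mathbb N$. Let $G$ be the composition of $N$ independent random maps $T_{A_k}$, also independent of $Z_t$. Since $GZ_t$ has the law of $Z_t$,
$$\mathbb E\,d(Z_t,z)\le(1-t)^N\,\mathbb E\,d(Z_t,z)+\mathbb E\,d(Gz,z).$$
There are only finitely many possible compositions, so
$$\mathbb E\,d(Gz,z)=t\,\mathbb E\Big\|\sum_{k=1}^N\log_zA_k\Big\|_z+o(t).$$
Consequently
$$\limsup_{t\to0}\mathbb E\,d(Z_t,z)\le\mathbb E\Big\|\frac1N\sum_{k=1}^N\log_zA_k\Big\|_z.$$
As $N\to\infty$, the right side tends to $\|V(z)\|_z$, by the law of large numbers for the frequencies of the values of $A$.

Taking $z$ to be a zero of $V$ proves (4), so Lemma 5 applies. Taking $z$ arbitrary then gives
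$$d(\Lambda(A),z)\le\|\mathbb E\log_zA\|_z.\tag{6}$$
By (5) and (b), inequality (6) extends to all random points. Hence any solution of $\mathbb E\log_zA=0$ equals $\Lambda(A)$.

**Step 3: every Karcher point $z$ satisfies $\mathbb E\log_zA=0$.** Fix $\delta>0$ and $w\in T_zM$, and let $\eta$ be a curve from $z$ with initial velocity $w$. Apply (K) with $t=s\delta$ and $y=\eta(s)$. Dividing by $s$ and letting $s\to0$ gives, by dominated convergence,
$$\mathbb E\|w-\delta\log_zA\|_z\ge\|w\|_z.\tag{7}$$

Let $E_0$ be a closed separable subspace containing the values of $\log_zA$, and put $v=\mathbb E\log_zA\in E_0$. By Mazur's theorem, the norm of $E_0$ is Gateaux differentiable on a dense set. Let $w$ be a point of that set, with derivative $\ell$. Letting $\delta\to0$ in (7) gives $\ell(v)\le0$. Therefore
$$\|w\|_z=\ell(w)\le\ell(w-v)\le\|w-v\|_z.$$
Letting $w\to v$ gives $v=0$.

Since $\Lambda(A)$ is a Karcher point, Steps 2 and 3 prove (a)–(c) under (F).

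## 6. The strong law

Assume (S) or (F), so that (4) holds. First let $A$ be simple, and put $z=\Lambda(A)$ and $r_n=\mathbb E\,d(S_n,z)$.

Fix $0<\theta<1/2$, and set $l=\lfloor\theta n\rfloor$ and $t=1/n$. In the last $l$ steps defining $S_n$, replace each step size $1/k$ by $t$. Let $G$ be the composition of these modified steps. Then
$$d(S_n,GS_{n-l})\le D\sum_{k=n-l+1}^n\Big(\frac1k-\frac1n\Big)\le2\theta^2D.$$
Take $Z_t$ independent of $G$. Stationarity gives
$$\mathbb E\,d(Gz,z)\le\mathbb E\,d(Gz,GZ_t)+\mathbb E\,d(GZ_t,z)\le2\,\mathbb E\,d(Z_t,z),$$
which tends to $0$ by (4). Hence
$$r_n\le(1-1/n)^l\,r_{n-l}+2\theta^2D+o(1).$$
It follows that $\limsup r_n\le2\theta^2D/(1-e^{-\theta})$. Letting $\theta\to0$ shows that $r_n\to0$.

Induction with (G3) gives
$$d\big(S_n(a_1,\dots,a_n),S_n(b_1,\dots,b_n)\big)\le\frac1n\sum_{k=1}^nd(a_k,b_k).\tag{8}$$
The bounded differences inequality therefore yields
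$$\mathbb P\big(d(S_n,z)>r_n+\varepsilon\big)\le e^{-2n\varepsilon^2/D^2}.$$
By Borel–Cantelli, $S_n\to z$ a.s.

For general $A$, choose a simple Borel function $A'$ of $A$ with $\mathbb E\,d(A,A')<\varepsilon$. By (8), (b) and the scalar strong law, $\limsup d(S_n,\Lambda(A))\le2\varepsilon$ a.s. This proves (d) and completes the proof of Theorem 1. ∎

## 7. JB-algebras: proof of Theorem 2

Let $J$ be a unital JB-algebra with open cone $\Omega$. Put
$$d(a,b)=\inf\{s\ge0:e^{-s}a\le b\le e^sa\},\qquad a\#_tb=U_{a^{1/2}}\big(U_{a^{-1/2}}b\big)^t.$$
The Thompson metric $d$ is complete and induces the norm topology [Th].

We use two standard facts [HS]. Each $U_x$ preserves order. Also, the JB-subalgebra generated by $1$ and two elements is isometrically isomorphic to a Jordan algebra of self-adjoint operators (Shirshov–Cohn). So two-variable operator identities and inequalities transfer to $J$.

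**The hypotheses of Theorem 1.** The two-variable facts are known [LL07, WW], and we recall the argument. Transfer from operators gives (G1), (G2), and the implication $0\le c\le c'\Rightarrow c^t\le (c')^t$. Hence $a\#_tb$ is monotone in $b$. It is monotone in $a$ because $a\#_tb=b\#_{1-t}a$. So the cone order is a Loewner–Heinz order. Monotonicity and the identity $(\alpha a)\#_t(\beta b)=\alpha^{1-t}\beta^t(a\#_tb)$ give (G3).

The map $(a,b,t)\mapsto a\#_tb$ is smooth because $\exp$ and $\log$ are analytic. Define
$$\|u\|_z=\inf\{s\ge0:-sz\le u\le sz\}.$$
The number $e^{d(x,y)}-1$ is the least $r\ge0$ with $x-y\le ry$ and $y-x\le rx$. If $x$ and $y$ lie within distance $\tau$ of $z$, this number lies between $e^{-\tau}\|x-y\|_z$ and $e^\tau\|x-y\|_z$. This proves (F).

Since $\log_za=U_{z^{1/2}}\log(U_{z^{-1/2}}a)$, Theorem 1 gives everything except concavity.

**Concavity.** This involves more than two elements, so transfer is not available. We use the classical link between Pick functions and concavity. Fix $0<t<1$ and consider the harmonic mean
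$$H_t(a,b)=\big((1-t)a^{-1}+tb^{-1}\big)^{-1}.$$

In the complexification of $J$, the invertible elements form an open set on which inversion is holomorphic. For $x\in J$ and $y\in\Omega$, put $c=U_{y^{-1/2}}x$. Then $x+iy=U_{y^{1/2}}(c+i)$, so
$$(x+iy)^{-1}=U_{y^{-1/2}}\big((c-i)(c^2+1)^{-1}\big)\in J-i\Omega.$$
Thus inversion exchanges the two convex tubes $J\pm i\Omega$.

Let $\varphi$ be a state of $J$, extended complex-linearly, and let $a,b,u,v\in\Omega$. The function
$$f(\zeta)=\varphi\big(H_t(a+\zeta u,b+\zeta v)\big)$$
maps the upper half-plane holomorphically into itself. It continues analytically, with real values, across an interval $(-\varepsilon,\infty)$. The measure $\nu$ in its Nevanlinna representation is therefore supported in $(-\infty,-\varepsilon]$, and
$$f''(0)=\int 2\lambda^{-3}\,d\nu(\lambda)\le0.$$
So the Hessian of $\varphi\circ H_t$ at $(a,b)$ is nonpositive on directions in $\Omega^2$.

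Since $H_t$ is homogeneous of degree one, $(a,b)$ lies in the kernel of this Hessian. Any direction can be moved into $\Omega^2$ by adding a large multiple of $(a,b)$. Hence the Hessian is nonpositive in all directions. States determine the order, so $H_t$ is jointly concave. The two-variable identity
$$a\#b=\frac1\pi\int_0^1H_t(a,b)\,\frac{dt}{\sqrt{t(1-t)}}$$
shows that $\#$ is jointly concave as well.

Concavity and monotonicity of $\#$ imply that the closed set
$$C=\{(a,b,c)\in\Omega^3:(1-s)a+sb\le c\}$$
is stable under $\#$. Apply Theorem 1(a) to $(A,B,(1-s)A+sB)$. The third component is integrable because its distance from $1$ is at most $\max\{d(A,1),d(B,1)\}$. ∎

## 8. Failure of uniqueness: proof of Theorem 3

**A norm.** On $\mathbb C$ put $\phi(\rho e^{i\theta})=\frac18\rho\cos3\theta$. This function is odd and homogeneous. The functions $|x|\pm\phi(x)$ are sublinear, because $g=1\pm\frac18\cos3\theta$ satisfies $g+g''=1\mp\cos3\theta\ge0$.

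On $E=\mathbb C\times\mathbb R$ put
$$m(x,s)=s+\phi(x),\qquad\|(x,s)\|=|x|+|m(x,s)|.$$
This is a norm, being the maximum of the sublinear functions $|x|\pm m$. Those two functions are $1$-Lipschitz, and hence so is their half-difference $m$. With $\mathbf e=(0,1)$, we have $m(c\mathbf e+tw)=c+t\,m(w)$ for all real $c,t$.

**The space.** Let
$$M=\{(u,r)\in E\times\mathbb R:\ r=0\text{ or }u\in\mathbb R\mathbf e\},\qquad d_0\big((u,r),(u',r')\big)=\|u-u'\|+|r-r'|.$$
It is the union of $E=E\times\{0\}$ and the plane $F=\mathbb R\mathbf e\times\mathbb R$, which meet in the line $L=\mathbb R\mathbf e$. Set $m(u,r)=m(u)$.

Write $t_\pm=\max(\pm t,0)$. Call the following curves, and their affine reparametrizations, *distinguished*: straight lines in $E$, straight lines in $F$, and the bent lines
$$\gamma(t)=\big((c+\kappa t)\mathbf e+t_+w,\ t_-\sigma\big),\qquad m(w)=0,\quad\|w\|=|\sigma|>0.\tag{9}$$
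The curve (9) is a $d_0$-geodesic of speed $|\kappa|+|\sigma|$.

Any two points are joined by exactly one distinguished segment. It is straight if both lie in $E$ or both lie in $F$. Otherwise it is bent, and the direction of $w$ is that of $u-m(u)\mathbf e$, where $u$ is the endpoint in $E$. This defines operations $\#_t$ satisfying (G1) and (G2).

**Convexity.** Let $\gamma,\eta$ be distinguished and put $f(t)=d_0(\gamma(t),\eta(t))$. This function is convex on intervals containing no bend. At a bend it suffices to find a local convex minorant that touches $f$ there. We may assume that $\gamma$ is given by (9), with its bend at $0$.

* Suppose $\eta(0)\in L$. Then $m$ is affine along both curves, and $f(t)\ge|m(\gamma(t))-m(\eta(t))|$.
* Suppose $\eta(0)\in E\setminus L$. Near $0$ we have $\eta(t)=(v(t),0)$ with $v$ affine, and
$$f(t)=\|(c+\kappa t)\mathbf e+t_+w-v(t)\|+t_-\|w\|\ge\|(c+\kappa t)\mathbf e+tw-v(t)\|.$$
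* Suppose $\eta(0)\in F\setminus L$. Near $0$ we have $\eta(t)=(b(t)\mathbf e,r(t))$ with $b,r$ affine, and
$$f(t)=|c+\kappa t-b(t)|+t_+|\sigma|+|t_-\sigma-r(t)|\ge|c+\kappa t-b(t)|+|t\sigma+r(t)|.$$

Each minorant is convex and equals $f$ at $0$. So (G3) holds for $d_0$.

**Unique geodesics.** Forgetting the $\mathbf e$-coordinate maps $M$ onto a Euclidean plane and a line glued at one point. This is a CAT(0) space, and distinguished segments project to constant-speed geodesics in it. Let $d_1$ be the pullback of its metric, and put
$$d=(d_0^2+d_1^2)^{1/2}.$$
Then $(M,d)$ is proper and satisfies (G1)–(G3).

By strict convexity of the Euclidean norm, a $d$-midpoint of $p,q$ is a midpoint for both $d_0$ and $d_1$. Being a $d_1$-midpoint, it has the form $p\#q+s\mathbf e$.

Now $d_0=d_1+|m(u-u')|$. Along a distinguished line $(u(t),r(t))$, the quantity $m(u(t)-u(t'))$ is a constant multiple of $t-t'$. So it takes the same value $\alpha$ on the two halves of the segment from $p$ to $q$. Being a $d_0$-midpoint forces $|\alpha+s|=|\alpha-s|=|\alpha|$, so $s=0$. Midpoints are therefore unique, and $(M,d)$ is a Busemann space.

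**The order.** Declare $p\le q$ if $q=p+s\mathbf e$ with $s\ge0$. Adding $(\alpha+\beta t)\mathbf e$ to a distinguished curve gives another one. Hence this is a Loewner–Heinz order.

**Two Karcher points.** Let $A$ take each of the values
$$q_j=(e^{2\pi ij/3},-\tfrac18)\in E\qquad(j=0,1,2)$$
with probability $1/6$, and each of the values $p_\pm=(0,\pm1)\in F$ with probability $1/4$. Note that $m(q_j)=0$ and $\|q_j\|=1$.

By (9), the origin $o$ is the midpoint of $o\#_tq_j$ and $o\#_tp_\pm$. Therefore
$$d(o,y)\le\tfrac12d(o\#_tq_j,y)+\tfrac12d(o\#_tp_\pm,y).$$
Averaging over the six pairs shows that $o$ is a Karcher point.

Now put $\bar q=\frac13\sum q_j=-\mathbf e/8$ and $z=-\mathbf e/16$. The function $d(\cdot,y)$ is convex in the ordinary sense on $E$ and on $F$. Jensen's inequality in each of these spaces gives
$$\mathbb E\,d(z\#_tA,y)\ge\tfrac12d(z\#_t\bar q,y)+\tfrac12d(z\#_to,y)\ge d(z,y),$$
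since $z=(\bar q+o)/2$. So $z$ is also a Karcher point, and $z<o$. ∎

## 9. The equality case: proof of Theorem 4

Put $K=\ker(Y-X)$ and $N=\bigcap_W\ker(\Delta W)$. Thus $N$ is the largest $\mathcal W$-invariant subspace on which $A_i=B_i$ for all $i$.

Scalar integration and functional calculus give the standard formula
$$\log_XA=X^{1/2}\log(X^{-1/2}AX^{-1/2})X^{1/2}=\int_0^1\frac{H_t(X,A)-X}{t}\,dt.\tag{10}$$

**The inclusion $K\subset N$.** Let $v\in K$. Subtract the Karcher equations for $X$ and $Y$, and use (10):
$$0=\sum_iw_i\int_0^1\big\langle\big(H_t(Y,B_i)-H_t(X,A_i)\big)v,v\big\rangle\,\frac{dt}t.$$
Each operator difference is positive semidefinite and continuous in $t$. Hence, for every $i$ and every $0<t<1$,
$$H_t(X,A_i)v=H_t(Y,B_i)v=:u_t.$$
Applying the inverses of these two operators gives
$$\big[(1-t)(X^{-1}-Y^{-1})+t(A_i^{-1}-B_i^{-1})\big]u_t=0.$$
Both summands are positive semidefinite, so $X^{-1}u_t=Y^{-1}u_t$. Thus $X^{-1}u_t\in K$. Letting $t\to1$, we obtain
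$$A_iv=B_iv\qquad\text{and}\qquad X^{-1}A_iv\in K.$$

The operator $X^{-1}A_i$ is invertible and self-adjoint for the inner product $\langle X\cdot,\cdot\rangle$. Its closed invariant subspace $K$ is therefore invariant under its inverse $A_i^{-1}X$. Hence $K$ is invariant under every $A_i^{-1}A_j$, and $K\subset N$.

**The inclusion $N\subset K$.** By (10) and uniqueness, the Karcher mean commutes with congruences. Congruence by $A_1^{-1/2}$ replaces $K$ and $N$ by their images under $A_1^{1/2}$. So we may assume $A_1=I$.

Then $N$ is invariant under every $A_i$. It is invariant under every $B_i$ too, since $B_i=A_i$ on $N$. Thus $N$ reduces all these operators. The direct sum of the Karcher means on $N$ and $N^\perp$ solves the Karcher equation, so by uniqueness it is the Karcher mean. The two tuples agree on $N$, and hence $X=Y$ on $N$.

**Invertibility.** Unital \*-representations preserve the Karcher equation and hence the Karcher mean. Apply the kernel formula in the GNS representation of a state $\varphi$. It gives
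$$\varphi(Y-X)=0\iff\varphi(W^*\Delta W)=0\ \text{ for all }W\in\mathcal W.$$
A positive operator fails to be invertible exactly when some state vanishes on it. By weak\* compactness of the state space, some state vanishes on all $W^*\Delta W$ exactly when no finite sum of these operators is invertible. This proves the criterion. ∎
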